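# Optimal Auctions and Costly Information

Claude

*Autonomous unpublished manuscript*

## Abstract

A seller auctions an object to bidders who, after seeing the rules, choose what to learn about their values at a cost proportional to mutual information. We determine the form of optimal sealed-bid auctions for any number of bidders, any bounded priors, and any positive learning costs. Every optimal auction awards the object to the highest endogenous virtual value and uses only finitely many bids. It also treats the bidders unequally, even when they are identical: exactly one of them can secure the object for certain. Hence no symmetric equilibrium of a standard auction maximizes revenue or welfare. With identical bidders and high learning costs, the optimum is a ranked list of posted prices. As costs vanish, it converges to Myerson's auction.

## 1. Introduction

A firm that bids for a company, a licence, or a drilling right rarely knows at the outset what the asset is worth. It has to find out, and it plans its research after reading the rules of the sale. A reserve price makes it worth asking whether the value clears the reserve. A close contest makes finer distinctions worth drawing. The seller's rules thus shape the private information they are meant to screen.

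Myerson (1981) takes this information as given. With identical regular bidders, his optimal auction is a standard one with a reserve: bids range over a continuum, and the bidders' names play no role. Mensch, Ravid, and Thereze (2022) study what flexible learning changes when there is a single buyer whose costs are separable in posterior means. They find that quality is distorted downward and that two products suffice when costs are steep. We take up the problem with competing buyers, under the mutual-information cost of Sims (2003). Neither feature of Myerson's auction survives.

**The Model.** Bidders have independent private values, which they do not observe. The seller commits to an arbitrary sealed-bid mechanism. Each bidder then covertly acquires any signal about his value, and bids or walks away. The seller maximizes revenue, total surplus, or a weighted average of the two.

**Results.** We first reduce the problem to a choice of each bidder's distribution of interim winning probabilities. This yields a virtual value that accounts for learning, and the highest virtual value wins (Theorem 1). Two structural results follow.

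First, *every optimal auction uses finitely many bids* (Theorem 2). This holds even when values are continuously distributed and learning is arbitrarily cheap. It extends to a broad class of posterior-separable costs on finite state spaces (Proposition 2).

Second, *no two bidders who ever win are treated alike* (Theorem 3). Their highest winning probabilities are all different, and exactly one bidder has a right of first refusal. So with identical bidders, symmetric equilibria of first-price, second-price, and all-pay auctions are strictly suboptimal, whatever the reserve.

Finally, we solve the problem at both ends of the cost scale for identical bidders. At high costs, the optimum ranks the bidders and posts one price to each (Theorem 4). At vanishing costs, it converges to Myerson's auction and the number of bids diverges (Proposition 1).

**Related Literature.** The closest paper is Mensch (2022), who studies selling to one or several inattentive buyers and reduces the problem to persuasion along a "contour" of prices and beliefs. Our Lemma 1 is a version of his reduction, written using the link between inattention and entropic optimal transport (Engh, 2026). Yoon (2025) compares sequential and simultaneous offers to two identical inattentive buyers and finds that favoritism can pay. We optimize over all sealed-bid mechanisms and show that it always does. Persico (2000), Bergemann and Välimäki (2002), and Kim and Koh (2022) study learning in given formats. Crémer, Spiegel, and Zheng (2009), Shi (2012), and Ozbek (2026) study design under other learning technologies.

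Finite, asymmetric auctions also arise when the seller controls the bidders' information (Bergemann and Pesendorfer, 2007) or messages are limited by assumption (Blumrosen, Nisan, and Segal, 2007). Here the bidders control their information, and messages are unlimited. Gershkov, Moldovanu, Strack, and Zhang (2021) and Andreyanov, Krasikov, and Suzdaltsev (2026) maximize nonlinear objectives over reduced forms (Border, 1991), with exogenous types.

Analyticity is a classical route to finite supports in single-agent problems (Smith, 1971; Jung, Kim, Matějka, and Sims, 2019). There, the first-order condition makes an analytic function constant on the support. In an auction, the first-order conditions allow a continuum of bids, so we need a second-order argument.

## 2. Model

A seller (she) has one object, which she values at zero. There are $n\ge2$ bidders (he). The values $\theta_i$ are independent, and $\theta_i$ has a nondegenerate prior $\mu_i$ with compact support $\Theta_i\subset\mathbb R$.

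An **auction** gives each bidder a standard Borel set of bids. It maps bid profiles measurably into a lottery over winners, possibly the seller, and into bounded payments. Each bidder has an opt-out bid, with which he neither wins nor pays.

After seeing the auction, the bidders simultaneously learn about their own values and bid. We identify a signal with the bid it recommends. A strategy is then a joint law of $(\theta_i,b_i)$ with marginal $\mu_i$. It costs $\gamma_i I(\theta_i;b_i)$, where $I$ is mutual information and $\gamma_i>0$. A bidder maximizes the expected value of what he wins, less his payment and this cost.

The seller chooses an auction and a Bayes–Nash equilibrium to maximize
$$\text{revenue}+(1-\alpha)\times\text{total bidder payoffs},\qquad \alpha\in[0,1].$$
Thus $\alpha=1$ is revenue, and $\alpha=0$ is surplus net of learning costs. To ensure trade, we assume $\mathbb E[e^{\theta_i/\gamma_i}]>1$ for some $i$. This holds whenever some bidder's mean value is nonnegative.

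## 3. Tariffs and Virtual Values

Let $q_i$ be bidder $i$'s probability of winning given his own bid, and let $G_i$ be its distribution. A profile $(G_1,\dots,G_n)$ is **feasible** if, for independent $q_i\sim G_i$, some allocation rule $x(q_1,\dots,q_n)$ satisfies $\mathbb E[x_i\mid q_i]=q_i$ for all $i$. Let $\mathcal G$ be the set of feasible profiles. Any independent types and any allocation rule generate a feasible profile, by conditioning on the interim probabilities.

Fix a bidder, drop his index, and measure money in units of his $\gamma$, so that $\gamma=1$. Whenever we compare bidders, we convert back to common units. For $w\in C(\Theta)$, define
$$T_w(q)=\log\int e^{\theta q-w(\theta)}\,d\mu(\theta),\qquad \rho_w(\theta,q)=e^{\theta q-w(\theta)-T_w(q)}.$$
For every distribution $G$ on $[0,1]$, the equation
$$\int\rho_w(\theta,q)\,dG(q)=1\quad\text{for all }\theta\in\Theta\tag{1}$$
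has a continuous solution $w$, unique up to an additive constant. This is the standard existence and uniqueness theorem for the Schrödinger system (Carlier and Laborde, 2020; Nutz, 2021).

Let $u$ be the solution with $T_u(0)=0$, and write $T=T_u$ and $\rho=\rho_u$. Let $\mu_q$ be the belief with density $\rho(\cdot,q)$ relative to $\mu$, and let $\mathbb E_q$ be its expectation. We call $T$ the **tariff**, and set
$$R(G)=\int T\,dG+(1-\alpha)\int u\,d\mu .$$

**Lemma 1.** *In any equilibrium of any auction, a bidder who wins with probability $q$ holds the posterior $\mu_{i,q}$ and expects to pay $T_i(q)-c_i$, for a constant $c_i\ge0$. The seller's objective equals $\sum_i[R_i(G_i)-\alpha c_i]$. Every feasible profile arises in an equilibrium with all $c_i=0$.*

The seller therefore maximizes $\sum_iR_i(G_i)$ over $\mathcal G$. We take $c_i=0$, as she must when $\alpha>0$, and we identify bids with their winning probabilities.

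To differentiate $R$, define
$$(Af)(\theta)=\int\mathbb E_q[f]\,\rho(\theta,q)\,dG(q),\qquad \varphi=\sum_{k\ge0}A^k(1-e^{-u}),$$
$$h(q)=T(q)-\alpha\,\mathbb E_q[\varphi].\tag{2}$$
When the bid $q$ becomes more frequent, surplus changes at rate $T(q)$ and the bidder's rent at rate $\mathbb E_q[\varphi]$.

For a signed measure $\Delta$ on $[0,1]$, let $\|\Delta\|_M$ be the supremum of $|\int g\,d\Delta|$ over functions $g\in C^M[0,1]$ whose derivatives of orders $0,\dots,M$ are bounded by one.

**Definition.** A functional $R$ is **regular** if at every $G$ it has a derivative $h$ that is real-analytic on $\mathbb R$, is not affine, and satisfies, for every $M\ge1$,
$$R(G')=R(G)+\int h\,d(G'-G)+O\big(\|G'-G\|_M^2\big)\quad\text{as }\|G'-G\|_M\to0.\tag{3}$$

**Lemma 2.** *$R$ is regular, with derivative (2).*

Define bidder $i$'s **virtual value** as $\psi_i=h_i'(q_i)$, and the seller's as zero. In the bidder's own units,
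$$h'(q)=\mathbb E_q[\theta]-\alpha\operatorname{Cov}_q(\theta,\varphi).$$
The covariance takes the place of Myerson's inverse hazard rate. Let $Y_i=\max\{0,\max_{l\ne i}\psi_l\}$, let $y_i$ be its quantile function, and put
$$K_i(q)=\int_0^q y_i(z)\,dz,\qquad S_i=\operatorname{supp}G_i .$$
Thus $K_i(q)$ is the least virtual surplus that must be given up to let $i$ win with probability $q$.

**Theorem 1.** *An optimal auction exists. In every optimal auction:*

1. *Almost surely, the object goes to a party with the highest virtual value.*
2. *Every $q\in S_i$ maximizes $h_i-K_i$ over $[0,1]$.*
3. *$h_i'$ is nondecreasing on $S_i$. If $q\in S_i$ and $v=h_i'(q)$, then $\Pr(Y_i<v)\le q\le\Pr(Y_i\le v)$. If also $h_i''(q)>0$, then $\Pr(Y_i=v)=0$.*

No separate ironing step is needed. Part 3 also says that a bid at which $h_i$ has positive curvature is never tied.

## 4. Finite Bids and Unequal Treatment

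Nothing in Theorem 1 rules out a continuum of bids. The next result does.

**Theorem 2.** *In every optimal auction, each $G_i$ has finite support. In particular, each bidder's posterior takes finitely many values.*

Every optimum can therefore be run as a first-price auction with scores. Bidder $i$ opts out or picks from the finite list of prices $T_i(q)/q$, for $q\in S_i\setminus\{0\}$. The price indexed by $q$ carries the score $h_i'(q)$. The highest score wins, with a suitable lottery at ties, and the winner pays his price.

For intuition, suppose a bidder uses infinitely many nearby bids. The seller can make some of them more frequent and others less frequent, in a rapidly alternating pattern. This hardly changes what he must learn. But it scatters the winning probabilities of rivals whose bids lie between his, and their $h$ is convex there. The scattering produces a second-order gain. The difficulty is that this convexity may vanish, to any finite order, where the bids accumulate. The proof compensates by choosing a pattern that preserves sufficiently many moments of every $G_i$.

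Call $\bar q_i=\max S_i$ bidder $i$'s **cap**.

**Theorem 3.** *In every optimal auction, the positive caps are pairwise distinct, and the largest equals one.*

The key fact is that $h_i''(\bar q_i)>0$ for every prior and every cost. If a bidder's top bid were tied, the seller would gain by letting him choose between winning and losing the tie. So one bidder's top bid beats everything his rivals can submit. He holds a right of first refusal at the price $T_i(1)$.

**Corollary 1.** *(a) With identical bidders, no symmetric equilibrium of an anonymous auction is optimal, for any $\alpha$. (b) For $\alpha=0$, the optimal learning and allocation arise in an equilibrium of the second-price auction with reserve zero, in which bids equal posterior means.*

Part (b) is in line with Bergemann and Välimäki (2002). Combined with Theorems 2 and 3, it shows that the efficient equilibria of that auction are all asymmetric and all have finitely many bids.

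## 5. Comparative Statics

In this section the bidders are identical, with common cost $\gamma$. Their prior has mean $\theta_0$ and variance $\sigma^2$.

**Theorem 4.** *Suppose $\theta_0>0$. For all sufficiently large $\gamma$, every optimal auction takes the following form after relabeling.*

1. *Bidder 1 learns nothing. Each bidder $\ell\ge2$ acquires a binary signal and accepts or declines a posted price $p_\ell$.*
2. *The highest-numbered bidder who accepts buys at his price. If nobody accepts, bidder 1 buys at a price $p_1$.*

*As $\gamma\to\infty$, bidder $\ell$ accepts with probability tending to $1/\ell$, so each bidder wins with probability tending to $1/n$. Moreover,*
$$p_\ell=\theta_0+\frac{(\ell-2)\sigma^2}{2n\gamma}+o(\gamma^{-1}),$$
*and the seller's objective is $\theta_0+\dfrac{(n-1-2\alpha)\sigma^2}{4n\gamma}+O(\gamma^{-2})$.*

The posted-price form is exact at finite $\gamma$, and it does not depend on the shape of the prior. At the other end of the scale, the classical auction reappears.

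**Proposition 1.** *Let $\alpha=1$. Suppose the prior has a continuous positive density on $[a,b]$, with $b>0$, and a strictly increasing Myerson virtual value. As $\gamma\to0$, optimal revenue converges to Myerson's. Each optimal $G_i$ converges weakly to its counterpart in Myerson's auction, and $|S_i|\to\infty$.*

## 6. Concluding Remarks

**Other learning costs.** Finiteness is not special to entropy. Suppose $\Theta$ is finite and a signal costs $\mathbb E[H(\text{posterior})]$, where $H$ is convex and lower semicontinuous with $H(\mu)=0$. Call this cost **analytic** if, on the interior of the simplex, $H$ is real-analytic with positive definite Hessian and $|\nabla H|\to\infty$ at the boundary. The log-likelihood-ratio costs of Pomatto, Strack, and Tamuz (2023) with positive coefficients are examples.

**Proposition 2.** *Theorems 1 and 2 hold for analytic costs. If $\alpha=0$ and the optimal auction sometimes sells, Theorem 3 holds as well.*

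The costs in Mensch, Ravid, and Thereze (2022) have bounded slopes and fall outside this class.

**Timing.** We optimize over sealed-bid mechanisms, in which nobody hears anything before learning. Announcing a randomly drawn auction in advance adds no value, though it can restore fairness ex ante. Mechanisms that reveal earlier bids before a bidder learns may do better, and we do not treat them.

**What remains open.** The seller's problem need not be concave, and we show only that the conditions in Theorem 1 are necessary. We have no closed form at intermediate costs and no explicit bound on the number of bids.

## A. Proofs Appendix

### A.1. Proof of Lemma 1

Fix the rivals' strategies, and let $Q(b)$ and $P(b)$ be the winning probability and expected payment of bid $b$. We claim that a strategy is a best response if and only if some $w\in C(\Theta)$ satisfies
$$P(b)\ge T_w(Q(b))\quad\text{for all }b,\tag{4}$$
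and almost every bid made satisfies (4) with equality and has posterior density $\rho_w(\cdot,Q(b))$. The payoff is then $\int w\,d\mu$. This is the usual optimality condition (Matějka and McKay, 2015; Caplin, Dean, and Leahy, 2019), and we recall its proof.

If (4) holds, Gibbs' inequality gives, for every belief $p$,
$$\int(\theta Q(b)-w)\,dp-\mathrm{KL}(p\|\mu)\le T_w(Q(b))\le P(b).$$
Averaging over bids shows that every strategy earns at most $\int w\,d\mu$, with equality exactly under the stated conditions.

Conversely, for a distribution $\beta$ over bids, let $w_\beta(\theta)=\log\int e^{\theta Q-P}d\beta$. Mutual information is the minimum over $\beta$ of $\mathbb E\,\mathrm{KL}(\mathrm{law}(b\mid\theta)\|\beta)$, attained at the marginal law of $b$. Hence a best response earns $\max_\beta\int w_\beta\,d\mu$, and its marginal attains this maximum. Differentiating toward a point mass at $b$ gives (4) for $w_\beta$. This proves the claim.

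In equilibrium the posteriors average to the prior, so $w$ solves (1). Thus $w=u+c$ and $T_w=T-c$. Applying (4) to the opt-out bid gives $c\ge0$. The expected payment is $\int T\,dG-c$ and the payoff is $\int u\,d\mu+c$, which gives the stated objective.

Finally, take a feasible profile with rule $x$. Let bidder $i$ opt out or report a number $q$ in the full-measure set where $\mathbb E[x_i\mid q_i=q]=q$. Allocate by $x$, and charge $T_i(q)$. The joint law $\rho_i\cdot(\mu_i\otimes G_i)$ is a strategy by (1), and it is a best response by the claim with $w=u_i$. ∎

### A.2. Proof of Lemma 2

We apply the implicit function theorem to (1), in the spirit of Carlier and Laborde (2020). Let $C_0$ be the space of continuous functions on $\Theta$ with $\mu$-mean zero.

The operator $A$ is a Markov operator whose kernel relative to $\mu$ is $\int\rho(\theta,q)\rho(\theta',q)\,dG(q)$. This kernel is symmetric and bounded away from zero. So $A$ is self-adjoint in $L^2(\mu)$, preserves $C_0$, and contracts oscillations by a factor below one. Therefore $\mathrm{Id}-A$ is invertible on $C_0$. Since $T(0)=0$, we have $1-e^{-u}\in C_0$. Hence $\varphi$ is well defined and
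$$(\mathrm{Id}-A)\varphi=1-e^{-u}.\tag{5}$$

Fix $M$. For $w\in C_0$ and $\Lambda\in(C^M[0,1])^*$ with $\Lambda(1)=1$, put
$$\Xi(w,\Lambda)(\theta)=\Lambda\big(\rho_w(\theta,\cdot)\big)-1.$$
This function lies in $C_0$. The map $\Xi$ is smooth, being built from bounded linear maps, products, exponentials, and logarithms of positive functions. At $\Lambda=G$ and the mean-zero solution of (1), its derivative in $w$ is $-(\mathrm{Id}-A)$. So $\Xi=0$ has a smooth local solution $w(\Lambda)$. By uniqueness, this is the mean-zero solution of (1) whenever $\Lambda$ is a probability measure.

For such $\Lambda$, we have $u=w+T_w(0)$, so $R=\Lambda(T_w)-\alpha T_w(0)$. This expression is smooth in $\Lambda$, which gives (3) once we identify its derivative.

In a direction $\Delta$ with $\Delta(1)=0$,
$$(\mathrm{Id}-A)\dot w(\theta)=\Delta(\rho(\theta,\cdot)),\qquad \dot T_w(q)=-\mathbb E_q[\dot w].$$
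Now $\int\mathbb E_q[\dot w]\,dG=\int\dot w\,d\mu=0$. By (5) and self-adjointness,
$$\mathbb E_0[\dot w]=\int e^{-u}\dot w\,d\mu=-\int\varphi\,(\mathrm{Id}-A)\dot w\,d\mu=-\Delta\big(q\mapsto\mathbb E_q[\varphi]\big).$$
Hence $\dot R=\Delta(T)+\alpha\mathbb E_0[\dot w]=\Delta(h)$.

The function $h$ is real-analytic on $\mathbb R$. Since $\mathbb E_q[\varphi]$ is bounded, $h(q)/q$ tends to $\max\Theta$ as $q\to\infty$ and to $\min\Theta$ as $q\to-\infty$. These limits differ, so $h$ is not affine. ∎

### A.3. Proof of Theorem 1

This proof and the next use only regularity. They apply to any maximizer of a sum of regular functionals over $\mathcal G$.

**Existence.** Consider joint laws of $(q_1,\dots,q_n,\text{winner})$ under which the $q_i$ are independent and $\mathbb E[(\mathbf 1\{i\text{ wins}\}-q_i)g(q_i)]=0$ for all $i$ and all continuous $g$. These conditions are closed under weak convergence, so $\mathcal G$ is compact. Weak convergence implies convergence in $\|\cdot\|_1$, so each $R_i$ is continuous by (3). A maximizer therefore exists. Fix one, and let $x$ be any rule that implements it.

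**Part 1.** Replace $x$ by $(1-\varepsilon)x+\varepsilon x'$ for another rule $x'$. Each interim probability moves by at most $\varepsilon$. By (3), optimality requires $\mathbb E\sum_i\psi_i(x_i'-x_i)\le0$. Since $x'$ is arbitrary, $x$ maximizes $\sum_i\psi_ix_i$ almost surely.

**Part 2.** Fix $z\in[0,1]$, and give bidder $i$ a new type with probability $\varepsilon$. This type wins when $Y_i$ falls in its lowest $z$-quantile, with randomization at an atom. When it loses, the object goes to a party with virtual value $Y_i$. At the old types, keep $x$.

Then $G_i$ becomes $(1-\varepsilon)G_i+\varepsilon\delta_z$, and the rivals' interim probabilities move by at most $\varepsilon$. By (3),
$$h_i(z)-\int h_i\,dG_i+\big(\mathbb EY_i-K_i(z)\big)-\mathbb E\sum_{l\ne i}\psi_lx_l\le0 .$$
We have $\sum_{l\neq i}\psi_lx_l\le Y_i(1-x_i)$. Also $\mathbb E[Y_ix_i\mid q_i]\ge K_i(q_i)$, because $Y_i$ is independent of $q_i$ and $\mathbb E[x_i\mid q_i]=q_i$. Hence
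$$h_i(z)-K_i(z)\le\int(h_i-K_i)\,dG_i\quad\text{for all }z.$$
Part 2 follows by continuity.

**Part 3.** By Part 2, each $q\in S_i$ satisfies
$$y_i(q-)\le h_i'(q)\ \text{ if }q>0,\qquad h_i'(q)\le y_i(q+)\ \text{ if }q<1.\tag{6}$$
This gives monotonicity and the two probability bounds. If $\Pr(Y_i=v)>0$, then $K_i$ is affine with slope $v$ on a nondegenerate interval containing $q$. Along that interval, $h_i-K_i$ has first derivative zero and second derivative $h_i''(q)$ at $q$. Part 2 then forces $h_i''(q)\le0$. ∎

### A.4. Proof of Theorem 2

Suppose $S_j$ is infinite. Then it accumulates at some $q_j^*$, from the right or from the left. Put $v^*=h_j'(q_j^*)$ and $d(v)=|v-v^*|$. For small $\delta>0$, let $D=(v^*,v^*+\delta)$ in the first case and $D=(v^*-\delta,v^*)$ in the second. "The relevant side" means right in the first case and left in the second. Write
$$S_i(D)=\{q\in S_i:h_i'(q)\in D\}.$$
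Below, $c$ and $C$ denote positive constants that do not depend on $\delta$.

**Step 1: Local estimates.** The function $h_j'$ is analytic, nonconstant, and nondecreasing on $S_j$. So $S_j(D)$ is infinite for every $\delta$. By (6), $h_j'\ge0$ on $S_j\setminus\{0\}$, so $D\subset(0,\infty)$ for small $\delta$.

For each $i$, either $S_i(D)$ is empty for small $\delta$, or it is nonempty for all $\delta$. In the latter case, monotonicity and continuity imply that $S_i(D)$ shrinks, from the relevant side, to a point $q_i^*\in S_i$ with $h_i'(q_i^*)=v^*$. Let $k_i\ge1$ be the order of this zero of $h_i'-v^*$, and let $k=\max_ik_i$.

Near $q_i^*$ on the relevant side, $h_i'(q)-v^*$ has the sign of $q-q_i^*$. Therefore $d(h_i'(q))\asymp|q-q_i^*|^{k_i}$ and $h_i''(q)\asymp|q-q_i^*|^{k_i-1}$ there, with $h_i''>0$. For small $\delta$, this gives
$$h_i''(q)\ge c\,d(h_i'(q)),\qquad |q-q_i^*|^k\le C\,d(h_i'(q))\qquad\text{for }q\in S_i(D).\tag{7}$$
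By Theorem 1(3), no bid in $S_i(D)$ is tied.

We also need
$$|z-q_j^*|^k\le C\,d(y_j(z))\quad\text{whenever }y_j(z)\in D,\ z\in(0,1).\tag{8}$$
By (6), any such $z\neq q_j^*$ lies on the relevant side of $q_j^*$. For $z$ near $q_j^*$ on that side, convexity of $K_j$ and Theorem 1(2) give
$$\begin{aligned}
d(y_j(z))\,|z-q_j^*|&\ge K_j(z)-K_j(q_j^*)-v^*(z-q_j^*)\\
&\ge h_j(z)-h_j(q_j^*)-v^*(z-q_j^*)\ \ge\ c\,|z-q_j^*|^{k+1}.
\end{aligned}$$
Monotonicity of $y_j$ extends the bound to the whole side, with a different constant.

**Step 2: The perturbation.** On the product set $\{q_j\in S_j(D),\ Y_j\ge\sup D\}$, bidder $j$ loses. There, replace $x$ by its average over $q_j\in S_j(D)$. This changes no interim probability.

Let $f$ be a bounded measurable function that vanishes outside $S_j(D)$ and has $\int f\,dG_j=0$. Change the law of $j$'s type to $(1+\varepsilon f)G_j$, keeping the rule $x$. For small $|\varepsilon|$, the result is a feasible profile. Bidder $j$'s type $q_j$ still wins with probability $q_j$. A rival's type $q_i$ now wins with probability $q_i+\varepsilon a_i$, where $a_i=\mathbb E[x_if(q_j)\mid q_i]$.

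Let $\Phi(v)=\mathbb E[f(q_j)\mathbf 1\{\psi_j<v\}]$, which vanishes outside $D$. Let $Y_{ij}$ be the highest virtual value among the parties other than $i$ and $j$, including the seller. Then, almost surely,
$$a_i=\Phi(\psi_i)\Pr(Y_{ij}\le\psi_i\mid q_i).\tag{9}$$
To check this, consider three cases.

- If $\psi_i\le\inf D$, then $i$ loses whenever $f(q_j)\ne0$, so $a_i=0$.
- If $\psi_i\ge\sup D$, then $x_i$ does not depend on $q_j\in S_j(D)$, so $a_i=0$.
- If $\psi_i\in D$, ties have probability zero, so $x_i=\mathbf 1\{\psi_j<\psi_i\}\mathbf 1\{Y_{ij}\le\psi_i\}$.

When $Y_j\in D$, it equals $\psi_i$ for some rival $i$ with $Y_{ij}\le\psi_i$. So (9) gives
$$\mathbb E\big[d(Y_j)|\Phi(Y_j)|\big]\le\sum_{i\ne j}\mathbb E\big[d(\psi_i)|a_i|\big].\tag{10}$$

Each $q\in S_j(D)$ satisfies $q=\Pr(Y_j<h_j'(q))=\Pr(Y_j\le h_j'(q))$. So for $z\ne q$, we have $q\le z$ if and only if $h_j'(q)<y_j(z)$. Hence
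$$\int_{[0,z]}f\,dG_j=\Phi(y_j(z))\quad\text{for almost every }z.\tag{11}$$

Define
$$L=\sum_{i\ne j}\mathbb E\big[d(\psi_i)\,a_i^2\big].$$
If $L=0$, then (10) and (11) force $f=0$ $G_j$-almost surely.

**Step 3: Preserving moments.** Since $S_j(D)$ is infinite and relatively open in $S_j$, the admissible functions $f$ span an infinite-dimensional subspace of $L^\infty(G_j)$. So some $f\neq0$ satisfies the finitely many linear conditions
$$\int q^rf\,dG_j=0\quad(0\le r\le k),\qquad\int q^ra_i\,dG_i=0\quad(0\le r<k,\ i\ne j).$$
For this $f$, we have $L>0$. Take $M=k+1$, and define
$$N_j=\sup_g\Big|\int gf\,dG_j\Big|,\qquad N_i=\sup_g\Big|\int g'a_i\,dG_i\Big|\quad(i\ne j),$$
where $g$ ranges over the test functions that define $\|\cdot\|_M$. If $S_i(D)$ is empty, then $N_i=0$. Otherwise the moment conditions let us subtract from $g$ its Taylor polynomial of degree $k$ at $q_i^*$. We may thus assume $|g'(q)|\le|q-q_i^*|^k$.

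For $i\ne j$, (7) then gives $N_i\le C\,\mathbb E[d(\psi_i)|a_i|]$. For $j$, integration by parts with (11) and (8) gives
$$\Big|\int gf\,dG_j\Big|=\Big|\int_0^1g'(z)\,\Phi(y_j(z))\,dz\Big|\le C\,\mathbb E\big[d(Y_j)|\Phi(Y_j)|\big].$$
Now use (10), the Cauchy–Schwarz inequality, and the fact that $d(\psi_i)\le\delta$ wherever $a_i\ne0$. We obtain
$$\sum_{i=1}^nN_i^2\le C\Big(\sum_{i\ne j}\mathbb E\big[d(\psi_i)|a_i|\big]\Big)^2\le C\delta L.\tag{12}$$

**Step 4: The contradiction.** Let $G_i^\varepsilon$ be the perturbed distributions, and let $J(\varepsilon)=\sum_iR_i(G_i^\varepsilon)$. Since $M\ge2$, we have $\|G_i^\varepsilon-G_i\|_M\le|\varepsilon|N_i+O(\varepsilon^2)$ for every $i$. The integral $\int h_j\,dG_j^\varepsilon$ is affine in $\varepsilon$. For $i\neq j$, we have $\int h_i\,dG_i^\varepsilon=\mathbb E\,h_i(q_i+\varepsilon a_i)$. By (3), (7), and (12),
$$\begin{aligned}
\liminf_{\varepsilon\to0}\frac{J(\varepsilon)+J(-\varepsilon)-2J(0)}{\varepsilon^2}
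&\ge\sum_{i\ne j}\mathbb E\big[h_i''(q_i)a_i^2\big]-C\sum_iN_i^2\\
&\ge(c-C\delta)L .
\end{aligned}$$
The constant from (3) depends only on the optimal profile and on $M$, so it does not depend on $\delta$. For small $\delta$ the right side is positive, which contradicts optimality. Thus every $S_i$ is finite, and the statement about posteriors follows from Lemma 1. ∎

### A.5. Proofs of Theorem 3 and Corollary 1

**Convexity at the cap.** Fix a bidder. The beliefs $\mu_q$ increase with $q$ in the likelihood-ratio order, and the laws $\rho(\theta,\cdot)G$ increase with $\theta$ in the same order. So $A$ preserves nondecreasing functions. By (1), $u(\theta)=\log\int e^{\theta q-T(q)}dG(q)$, which is nondecreasing because $q\ge0$. It follows that $\varphi$ is nondecreasing, and so is $q\mapsto\mathbb E_q[\varphi]$. Therefore $A\varphi\le\mathbb E_{\bar q}[\varphi]$, and (5) gives
$$\varphi-\mathbb E_{\bar q}[\varphi]\le1-e^{-u}<1.$$
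Differentiating (2) twice yields
$$h''(\bar q)=\mathbb E_{\bar q}\Big[(\theta-\mathbb E_{\bar q}\theta)^2\,\big(1-\alpha(\varphi-\mathbb E_{\bar q}\varphi)\big)\Big]>0 .$$

**Ranking the caps.** Let $F_i$ be the distribution function of $\psi_i$, and let $v_i=h_i'(\bar q_i)$. This is the largest value of $\psi_i$, and it is an atom by Theorem 2. By Theorem 1(3), $\Pr(Y_i=v_i)=0$ and $\bar q_i=\Pr(Y_i\le v_i)$.

Suppose $\bar q_i>0$. Then $v_i>0$ and $\bar q_i=\prod_{l\ne i}F_l(v_i)$. No rival can have $v_l=v_i$, since independence would then give $\Pr(Y_i=v_i)>0$. If also $\bar q_l>0$ and $v_l<v_i$, then $F_i(v_l)<1=F_l(v_i)$, so the product formula gives $\bar q_l<\bar q_i$. The positive caps are therefore distinct.

If all caps were zero, Theorem 1(1) would give $K_i=0$ for every $i$. Also $h_i(q)$ would equal $\gamma_i\log\mathbb E[e^{\theta_iq/\gamma_i}]$. Then $h_i(1)>h_i(0)$ for some $i$, contradicting Theorem 1(2). So $\max_iv_i>0$, and a bidder who attains this maximum has $\bar q_i=\Pr(Y_i\le v_i)=1$. ∎

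**Corollary 1.** A symmetric equilibrium of an anonymous auction has equal caps, which proves (a).

For (b), $h_i=T_i$ has positive second derivative, and $\psi_i$ is the posterior mean. Suppose the rivals bid their posterior means in the second-price auction. A bid that wins with probability $q$ then costs at least $K_i(q)$. For $q\in S_i$, the bid $T_i'(q)$ is never tied, wins with probability $q$, and costs exactly $K_i(q)$. Let $c_i=\max(T_i-K_i)$. By Theorem 1(2), $K_i\ge T_i-c_i$, with equality on $S_i$. So the best-response condition of A.1 holds with $w=u_i+c_i$. ∎

### A.6. Proof of Theorem 4

**Step 1: Expansion.** Let $m=\int q\,dG$. We claim that, in the original units and uniformly in $G$ and $q\in[0,1]$,
$$\begin{aligned}
h'(q)&=\theta_0+\frac{\sigma^2}{\gamma}\big(q-(1+\alpha)m\big)+O(\gamma^{-2}),\qquad h''(q)=\frac{\sigma^2}{\gamma}+O(\gamma^{-2}),\\
R(G)&=\theta_0m+\frac{\sigma^2}{2\gamma}\Big(\int q^2dG-(1+\alpha)m^2\Big)+O(\gamma^{-2}).
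\end{aligned}\tag{13}$$

Adding a constant to $\theta$ adds a linear term to $T$ and leaves $u$, $\rho$, and $\varphi$ unchanged. So work in units of $\gamma$ with centered $\theta$, which is $O(\eta)$ for $\eta=1/\gamma$.

The function $u(\theta)=\log\int e^{\theta q-T(q)}dG$ has derivative $\int q\rho\,dG\in[0,1]$, and $\int e^{-u}d\mu=1$. Hence $u$ and $T$ are $O(\eta)$, and $\rho=1+O(\eta)$. Substituting back gives
$$u=m\theta+O(\eta^2),\qquad T=O(\eta^2),\qquad\rho=1+(q-m)\theta+O(\eta^2).$$
Expanding $\int e^{-u}d\mu=1$ to second order gives $\int u\,d\mu=m^2\sigma^2\eta^2/2+O(\eta^3)$. The norm of $A$ on $C_0$ is $O(\eta)$, so $\varphi=m\theta+O(\eta^2)$. Therefore
$$T'(q)=\mathbb E_q\theta=(q-m)\sigma^2\eta^2+O(\eta^3),\qquad\operatorname{Cov}_q(\theta,\varphi)=m\sigma^2\eta^2+O(\eta^3),$$
and $h''=\sigma^2\eta^2+O(\eta^3)$. Converting units gives (13).

For large $\gamma$, all $h_i'$ and $h_i''$ are positive. So every optimal auction always sells and has no ties. By (13), every limit point of optimal profiles maximizes
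$$\Psi=\sum_i\big(\mathbb E[q_i^2]-(1+\alpha)m_i^2\big)$$
over feasible profiles with $\sum_im_i=1$.

**Step 2: The limit problem.** Let $G^\circ$ be the profile in which $q_\ell=\ell/n$ with probability $1/\ell$ and $q_\ell=0$ otherwise. It is feasible, by letting the highest $q_\ell$ win, because $\prod_{l>\ell}(1-1/l)=\ell/n$. It has $\Psi=(n-1-2\alpha)/(2n)$. We show that it is the only maximizer, up to relabeling.

The functional $\Psi+5\sum_im_i$ is a sum of regular functionals. Its virtual values $2q-2(1+\alpha)m_i+5$ are positive, so its maximizers over $\mathcal G$ always sell. They therefore coincide with the maximizers we seek. By A.3 and A.4, any such maximizer has finite supports and no ties.

Draw an independent copy of the profile, marked by primes. Define the events
$$B_i=\{\psi_i>\max(Y_i,Y_i')\},\qquad B_i'=\{\psi_i'>\max(Y_i,Y_i')\}.$$
Each has probability $\mathbb E[q_i^2]$. The event $B_i\cup B_i'$ occurs for at most one $i$. Moreover,
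$$B_i\cap B_i'\subseteq\{\psi_i>Y_i,\ \psi_i'>Y_i'\},\tag{14}$$
and the right side has probability $m_i^2$. Hence $2\sum_i\mathbb E[q_i^2]\le1+\sum_im_i^2$, so
$$\Psi\le\tfrac12-\big(\tfrac12+\alpha\big)\sum_im_i^2\le\frac{n-1-2\alpha}{2n}.$$

A maximizer attains this bound. So it has $m_i=1/n$ for all $i$, and (14) is an equality up to null sets. Suppose $S_i$ contained two positive points, with virtual values $v<v'$. Then the event $\{\psi_i=v,\ \psi_i'=v',\ Y_i<v<Y_i'<v'\}$ would have positive probability, violating equality in (14). So $\bar q_i$ is the only positive point of $S_i$.

Since the $m_i$ are equal, the highest $q_i$ wins. Since there are no ties, the caps are distinct. Label them in increasing order. Then $\bar q_n=1$, and
$$\bar q_{\ell-1}=\bar q_\ell\Pr(q_\ell=0)=\bar q_\ell-m_\ell=\bar q_\ell-1/n.$$
This is $G^\circ$.

**Step 3: Exactness.** Take any sequence of optimal profiles with $\gamma\to\infty$, relabeled so that it converges to $G^\circ$. Apply the increasing map $v\mapsto(\gamma/\sigma^2)(v-\theta_0)+(1+\alpha)/n$ to all bidders' virtual values. By (13), they become $q_i+o(1)$, uniformly. So, up to a positive factor and an additive constant, $h_\ell-K_\ell$ converges uniformly to
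$$\Gamma_\ell(z)=z^2/2-\int_0^zy_\ell^\circ(s)\,ds,$$
where $y_\ell^\circ$ is the quantile function of $\max_{l\ne\ell}q_l$ under $G^\circ$.

For $r>\ell$, we have $y_\ell^\circ=r/n$ on $((r-1)/n,r/n)$. So $\Gamma_\ell$ strictly decreases on $[\ell/n,1]$. For $\ell=1$, we have $y_1^\circ=0$ on $(0,1/n)$, so $1/n$ is the only maximizer of $\Gamma_1$.

For $\ell\ge2$, let $z_r=r\ell/(n(\ell-1))$ for $r=0,\dots,\ell-1$. Then $y_\ell^\circ=r/n$ on $(z_{r-1},z_r)$. Thus $\Gamma_\ell$ is strictly convex between consecutive points $z_r$, and
$$\Gamma_\ell(z_r)=\frac{z_r}{2n}\Big(\frac r{\ell-1}-1\Big)\le0 .$$
Its only maximizers are therefore $0$ and $\ell/n$.

By Theorem 1(2), $S_1$ eventually lies in an arbitrarily small neighborhood of $1/n$, and $S_\ell$ in one of $\{0,\ell/n\}$. A bid near zero is then always beaten by bidder 1, so it equals zero. A bid of $\ell$ near $\ell/n$ wins exactly when all higher-numbered bidders bid zero, so there is only one such bid. This is the posted-price form. Since the sequence was arbitrary, it holds for all sufficiently large $\gamma$.

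The acceptance probabilities follow from convergence to $G^\circ$. The price is $p_\ell=T_\ell(\bar q_\ell)/\bar q_\ell$, and Step 1 gives $T(q)/q=\theta_0+(\sigma^2/\gamma)(q/2-m)+O(\gamma^{-2})$. The seller's value follows from (13) and Step 2. ∎

### A.7. Proof of Proposition 1

Let $v(\theta)$ be Myerson's virtual value. For a distribution $G$, let $Q_G$ be the nondecreasing function of $\theta$ whose law is $G$. We claim that
$$\gamma\to0\ \text{ and }\ G^\gamma\to G\quad\Longrightarrow\quad R^\gamma(G^\gamma)\to\mathbb E[v(\theta)Q_G(\theta)].$$

In the original units,
$$u^\gamma(\theta)=\gamma\log\int e^{(\theta q-T^\gamma(q))/\gamma}dG^\gamma(q),\qquad T^\gamma(q)=\gamma\log\int e^{(\theta q-u^\gamma(\theta))/\gamma}d\mu(\theta).$$
Each $u^\gamma$ is convex, nondecreasing, and 1-Lipschitz, and it has a zero because $T^\gamma(0)=0$. Along a subsequence, $u^\gamma\to u$ uniformly. Then $T^\gamma$ converges uniformly to $T(q)=\max_\theta[\theta q-u(\theta)]$, and $T(0)=0$ gives $u(a)=0$.

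The joint law of $(\theta,q)$ has density $e^{(\theta q-u^\gamma-T^\gamma)/\gamma}$ relative to $\mu\otimes G^\gamma$. So any limit law is concentrated on $\{\theta q=u(\theta)+T(q)\}$, where $q=u'(\theta)$ for almost every $\theta$. Hence $u'=Q_G$ almost everywhere, and
$$\int T\,dG=\mathbb E[\theta u'(\theta)-u(\theta)]=\mathbb E[v(\theta)Q_G(\theta)].$$
The limit does not depend on the subsequence, which proves the claim.

Every limit point of optimal profiles therefore maximizes $\sum_i\mathbb E[v(\theta_i)Q_{G_i}(\theta_i)]$ over $\mathcal G$. Composing an implementing rule with the maps $Q_{G_i}$ shows that this sum is the expected virtual surplus of an allocation rule on true values. Myerson's rule is the almost surely unique maximizer of virtual surplus, and its interim allocations are nondecreasing. So the limit is Myerson's profile. Its distributions have infinite support, which forces $|S_i|\to\infty$. ∎

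### A.8. Proof of Proposition 2

Treat $\theta$ as a vector in $\mathbb R^\Theta$, and let $H^*(y)=\max_p[y\cdot p-H(p)]$. Our assumptions make $\nabla H$ an analytic diffeomorphism from the interior of the simplex onto $\mathbb R^\Theta$ modulo constants (Rockafellar, 1970, Theorem 26.5, and the inverse function theorem). So $H^*$ is analytic, and its Hessian is positive definite modulo constants.

Redefine $T_w(q)=H^*(q\theta-w)$ and $\mu_q=\nabla H^*(q\theta-w)$. Replace (1) by $\int\mu_q\,dG=\mu$. This is the first-order condition for minimizing $w\cdot\mu+\int T_w\,dG$. That function is strictly convex and coercive modulo constants, because $\mu$ is interior. So the solution exists and is unique up to a constant.

The best-response condition of A.1 still holds. It is the Lagrangian lemma of Caplin, Dean, and Leahy (2022). Indeed, the bidder's value is concave in the prior when $H$ is held fixed, and a supporting linear function $w$ at $\mu$ satisfies (4). Lemma 1 follows as before.

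For Lemma 2, apply the implicit function theorem to $\Lambda(q\mapsto\mu_q)=\mu$. Its derivative in $w$ is $-B$, where $B=\int\nabla^2H^*(q\theta-u)\,dG$ is symmetric and invertible modulo constants. The computation in A.2 gives (3) with
$$h(q)=T(q)-\alpha\,\varphi\cdot\mu_q,\qquad B\varphi=\mu-\mu_{q=0}.$$
This $h$ is analytic. Again $h(q)/q$ tends to $\max\Theta$ and $\min\Theta$ as $q\to\pm\infty$, so $h$ is not affine. Thus $R$ is regular, and A.3 and A.4 apply.

If $\alpha=0$, then $h''=T''>0$ everywhere. Given that some cap is positive, the ranking argument of A.5 applies as well. ∎
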